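\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{HL}{Hemisphere Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Limit sets of analytic subvarieties of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use projections of tori and Weierstrass polynomials to show that a closed analytic subvariety of $(\C^*)^n$ of pure dimension $d$ is algebraic if and only if its logarithmic limit set has Hausdorff dimension $d-1$. For a transcendental subvariety, the $d$-dimensional measure of the limit set is at least that of a hemisphere. This bound is sharp, and the same dichotomy holds locally in each direction at infinity.
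\end{abstract}

\maketitle

\section{Introduction}

The logarithmic limit set of a subvariety of $(\C^*)^n$ records the directions in which its amoeba goes to infinity. For an algebraic variety of dimension $d$, it is a finite union of rational spherical polyhedra of dimension $d-1$. This goes back to Bergman \cite{Bergman} and Bieri and Groves \cite{BG}. The definition makes sense for any closed analytic subvariety, and the converse problem asks whether an analytic subvariety with such a limit set must be algebraic.

Madani and Nisse considered this converse for generic analytic varieties with finite rational polyhedral limit sets, in their study of volumes of amoebas \cite{MN}. Nisse recently returned to the problem, settled it for curves, and introduced an auxiliary condition called finite logarithmic type \cite{Nisse}. The classical criteria for algebraicity use other kinds of information. Stoll's theorem needs a bound on the growth of volume \cite{Stoll}, Rudin's needs polynomial bounds for some affine coordinates in terms of the others \cite{Rudin}, and Shiffman's extension theorem needs the set of boundary points in a compactification to be small \cite{Shiffman}. The limit set gives no immediate control on any of these. It ignores arguments and the number of sheets, and a whole toric boundary divisor corresponds to just one of its points.

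In this note we prove the converse in all dimensions, without any hypothesis of genericity, rationality, or polyhedrality. A closed analytic subvariety of pure dimension $d$ is algebraic as soon as the $d$-dimensional Hausdorff measure of its limit set is smaller than that of a hemisphere, and this constant cannot be improved. The statement is one case of a local theorem that also applies to transcendental varieties. Near each direction at infinity, either the limit set has positive $d$-dimensional measure, or it is a finite union of rational polyhedra and the variety extends analytically across a toric boundary.

The proof reduces to hypersurfaces by projecting to smaller tori. This technique is due to Bieri and Groves \cite{BG}, and Payne used projections whose kernels isolate a given point of a tropical variety to lift that point \cite[Section~5]{Payne}. Once a suitable projection is found, the global step follows Rudin's argument with symmetric functions. The use of Hausdorff measure to find a proper projection is familiar from the work of Bishop and Shiffman \cite{Bishop, Shiffman}. Here it is applied to the real limit cone instead of a complex boundary.

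\section{Preliminaries}

\subsection{Tori}
Let $T = (\C^*)^n$, and define $\Log : T \rightarrow \R^n$ by
\[
\Log(z) = (-\log|z_1|, \ldots, -\log|z_n|).
\]
This map is proper, and $|z^m| = e^{-\langle m, \Log z\rangle}$ for $m \in \Z^n$. Suppose $K \subset \R^n$ is a rational subspace of codimension $d$. After a monomial change of coordinates, $K$ is the kernel of the projection $\pi : \R^n \rightarrow \R^d$ to the first $d$ coordinates. We write $\varphi : T \rightarrow T' = (\C^*)^d$ for the corresponding projection of tori, so that
\[
\Log \circ \varphi = \pi \circ \Log.
\]

For a strictly convex rational polyhedral cone $\sigma \subset \R^n$ of dimension $n$, let $U_\sigma$ be the associated normal affine toric variety and let $o_\sigma$ be its torus fixed point. The characters $z^m$, for $m$ in a finite set of nonzero generators of $\sigma^\vee \cap \Z^n$, embed $U_\sigma$ in an affine space and send $o_\sigma$ to the origin. In particular, for any $b \in \R^n$, every sufficiently small neighborhood $O$ of $o_\sigma$ satisfies $\Log(O \cap T) \subset b + \operatorname{int}(\sigma)$.

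\subsection{Analytic subvarieties} \label{analytic}
Unless stated otherwise, $X \subset T$ is a nonempty closed analytic subset of pure dimension $d$, with $1 \leq d \leq n-1$. It may have infinitely many irreducible components. We use two standard facts about analytic sets, for which see \cite[Chapter~1]{Chirka}.

First, a proper holomorphic map with finite fibers from a nonempty analytic set of pure dimension $d$ to a connected complex manifold of dimension $d$ is a branched covering. It is surjective, and it is a finite unramified covering over the complement of a proper analytic subset, whose preimage is nowhere dense.

Second, the irreducible components of an analytic set $Y$ form a locally finite family, and each remains irreducible when a proper analytic subset is removed from it. If $\dim Y \leq d$, then any closed analytic subset of $Y$ of pure dimension $d$ is a union of components of $Y$. When $Y$ is algebraic, so are its components.

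\subsection{Limit cones}

\begin{definition}
The limit cone $\Sigma = \Sigma(X)$ is the set of all limits
\[
\lim_{k \rightarrow \infty} t_k \Log(z_k) \in \R^n,
\]
where $z_k \in X$ and the $t_k$ are positive real numbers tending to zero. The logarithmic limit set $L(X)$ is the intersection of $\Sigma$ with the unit sphere.
\end{definition}

\noindent The set $\Sigma$ is a closed cone. Here cones are not assumed to be convex. Since $X$ is not compact, $\Sigma$ contains a nonzero point. By compactness of the unit sphere, a closed cone that meets $\Sigma$ only at the origin has bounded intersection with $\Log(X)$.

\begin{example} \label{exp}
Let $X$ be the set of points $(z_1, \ldots, z_d, e^{z_1}, 1, \ldots, 1)$ in $T$. Then
\[
\Sigma = \{ u_{d+1} = \cdots = u_n = 0 \} \cup \{ u_1 \leq 0, \ u_{d+2} = \cdots = u_n = 0 \}.
\]
Indeed, along a sequence whose limit has $u_1 > 0$, the coordinate $z_1$ tends to zero, so $u_{d+1} = 0$. If $u_1 < 0$ and $t$ is small, then the circle $|z_1| = e^{-u_1/t}$ contains a point with real part $-u_{d+1}/t$, for any given $u_{d+1}$. Hence $L(X)$ is the union of a great sphere of dimension $d-1$ and a hemisphere of dimension $d$.
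\end{example}

\begin{definition}
A point $v \in \Sigma$ is tame if there is a linear subspace $K \subset \R^n$ of codimension $d$ such that the connected component of $v$ in $\Sigma \cap (v + K)$ is bounded. Otherwise $v$ is wild.
\end{definition}

\noindent The origin is tame exactly when some subspace of codimension $d$ is disjoint from $L(X)$. In Example~\ref{exp}, the tame points are those with $u_1 > 0$.

\subsection{Hausdorff measure}
We write $\Hs^k$ for $k$-dimensional Hausdorff measure, normalized to agree with Lebesgue measure on $\R^k$. Let $s_d$ be the volume of the unit sphere of dimension $d$, and let $S(v,r) \subset \R^n$ be the sphere with center $v$ and radius $r$. By Eilenberg's inequality \cite[2.10.25]{Federer}, if $\Hs^{d+1}(A) = 0$ then $\Hs^d(A \cap S(v,r)) = 0$ for almost every $r > 0$.

\section{Leading terms}

We need two elementary estimates. The first describes the size of a Laurent polynomial along a sequence going to infinity, and the second allows us to replace certain holomorphic functions by Laurent polynomials.

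\begin{lemma} \label{leading}
Suppose $t_k \Log(z_k) \rightarrow u$, with $t_k \rightarrow 0^+$. Let $Q = \sum c_m z^m$ be a nonzero Laurent polynomial such that $\langle m, u \rangle$ is minimized at a unique exponent $m_0$ of $Q$. Then
\[
z_k^m / z_k^{m_0} \rightarrow 0
\]
for every other exponent $m$ of $Q$, and $Q(z_k)/z_k^{m_0} \rightarrow c_{m_0}$.
\end{lemma}

\begin{proof}
The numbers $t_k \log|z_k^{m - m_0}|$ converge to $-\langle m - m_0, u \rangle$, which is negative.
\end{proof}

Say that a function $f$ on a subset of a torus has \emph{moderate growth} if, for some constant $C$,
\[
|f(w)| \leq e^{C(1 + |\Log w|)}.
\]

\begin{lemma} \label{truncation}
Let $D \subset \R^d$ be a nonempty open convex cone, let $a \in \R^d$, and let $f$ be a holomorphic function of moderate growth on $\Log^{-1}(a + D) \subset T'$.
\begin{enumerate}
\item If $D = \R^d$, then $f$ is a Laurent polynomial.
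\item For any closed cone $D' \subset D \cup \{0\}$ and any $A > 0$, there is a Laurent polynomial $g$ such that
\[
|f(w) - g(w)| \leq e^{-A|\Log w|}
\]
whenever $\Log w$ lies in $D'$ and has sufficiently large norm.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain of $f$ is a connected Reinhardt domain, so $f$ has a Laurent expansion $\sum c_\alpha w^\alpha$. Cauchy's estimates give
\begin{equation} \label{cauchy}
|c_\alpha| \leq e^{C(1 + |u'|) + \langle \alpha, u' \rangle}
\end{equation}
for all $u' \in a + D$. If $D = \R^d$, take $u' = -t\alpha$ and let $t \rightarrow \infty$. This shows that $c_\alpha = 0$ for $|\alpha| > C$, which proves (1).

For (2), choose $0 < \epsilon < 1$ so that the closed ball of radius $2\epsilon$ around each unit vector of $D'$ lies in $D$. If $u = \Log w$ is in $D'$ and $|u| \geq \max(1, |a|/\epsilon)$, then the closed ball of radius $\epsilon|u|$ around $u$ lies in $a + D$. For $\alpha \neq 0$, apply (\ref{cauchy}) with $u' = u - \epsilon|u|\alpha/|\alpha|$ to get
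\[
|c_\alpha w^\alpha| \leq e^{(3C - \epsilon|\alpha|)|u|}.
\]
Therefore
\[
\sum_{|\alpha| > N} |c_\alpha w^\alpha| \leq e^{(3C - \epsilon N/2)|u|} \sum_{\alpha \in \Z^d} e^{-\epsilon|\alpha|/2}.
\]
For $N$ large, the right side is at most $e^{-A|u|}$ for all such $u$, and we may take $g = \sum_{|\alpha| \leq N} c_\alpha w^\alpha$.
\end{proof}

\section{The main theorem and its applications}

The limit cone in Example~\ref{exp} is a rational $d$-plane near each tame point, and it contains a half-space of dimension $d+1$ through each wild point. Our main theorem says that, as far as measure is concerned, nothing between these two behaviors can occur.

\begin{theorem} \label{main}
Let $X \subset T$ be a closed analytic subset of pure dimension $d$, and let $v \in \Sigma$. The following are equivalent.
\begin{enumerate}
\item The point $v$ is tame.
\item Near $v$, the set $\Sigma$ agrees with a finite union of rational polyhedral cones of dimension $d$.
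\item Some neighborhood of $v$ in $\Sigma$ has $\Hs^{d+1}$-measure zero.
\item For some $r > 0$, we have $\Hs^d(\Sigma \cap S(v,r)) < \frac{1}{2} s_d r^d$.
\item If $v = 0$, then $X$ is algebraic. If $v \neq 0$, then $v$ is in the interior of a strictly convex rational polyhedral cone $\sigma$ of dimension $n$ such that the closure of $X$ in $U_\sigma$ is analytic near $o_\sigma$.
\end{enumerate}
\end{theorem}

Taking $v = 0$ gives the converse discussed in the introduction.

\begin{corollary} \label{global}
The variety $X$ is algebraic if and only if
\[
\Hs^d(L(X)) < s_d/2.
\]
In particular, the Hausdorff dimension of $L(X)$ is $d-1$ if $X$ is algebraic, and is at least $d$ otherwise.
\end{corollary}

\begin{remark}
Example~\ref{exp} shows that the constant is sharp for all $d$ and $n$, even for smooth irreducible varieties. There are no further gaps in dimension. Any nonempty compact subset $F$ of the unit sphere in $\R^{n-d}$ is the set of limit directions of $\Log(E)$ for some closed discrete set $E \subset (\C^*)^{n-d}$. The limit cone of $X = (\C^*)^d \times E$ is the product of $\R^d$ with the cone over $F$, so $L(X)$ has Hausdorff dimension $d + \dim_H F$. Every real number from $d$ to $n-1$ occurs in this way.
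\end{remark}

\begin{remark}
For a germ that is already known to be analytic at a toric boundary point, finiteness of the local tropicalization, defined through valuations, is a theorem of Popescu-Pampu and Stepanov \cite{PS}. In Theorem~\ref{main}, analyticity at the boundary is itself deduced from the size of the limit cone.
\end{remark}

As a first application, the directions in which a transcendental variety fails to extend cannot be confined to a small region.

\begin{corollary} \label{wild}
If $X$ is not algebraic, then every linear subspace of codimension $d$ contains a nonzero wild point.
\end{corollary}

\begin{proof}
By condition (3), the wild points form a closed cone. If $K$ meets this cone only at the origin, then so does every nearby subspace. By condition (2), the tame points lie in a countable union of linear subspaces of dimension $d$. Some subspace near $K$ is complementary to all of these, and hence meets $\Sigma$ only at the origin. Then $X$ is algebraic.
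\end{proof}

For curves and hypersurfaces, a topological hypothesis is enough.

\begin{corollary}
Suppose $d = 1$ or $d = n-1$. Then $X$ is algebraic if and only if $L(X)$ has topological dimension $d-1$.
\end{corollary}

\begin{proof}
Necessity follows from condition (2). If $d = 1$ and $L(X)$ is totally disconnected, then so is $\Sigma \cap (v + v^\perp)$ for every nonzero $v \in \Sigma$, because radial projection embeds this set in $L(X)$. Hence every nonzero point is tame, and Corollary~\ref{wild} applies. If $d = n-1$ and $L(X)$ has topological dimension $n-2$, then $L(X) \cup -L(X)$ is nowhere dense in the sphere. Some line therefore misses $L(X)$, and the origin is tame.
\end{proof}

\noindent We do not know whether topological dimension suffices when $1 < d < n-1$.

Finally, we obtain a criterion for subvarieties of arbitrary affine varieties. It may be viewed as a converse to the inequality that bounds the rational rank of a valuation by the transcendence degree.

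\begin{corollary} \label{rank}
Let $X$ be a closed analytic subset of pure dimension $d \geq 1$ in a complex affine variety $Y$. Then $X$ is not algebraic if and only if there are regular functions $f_0, \ldots, f_d$ on $Y$, points $x_k \in X$, and real numbers $t_k \rightarrow 0^+$ such that the limits
\[
\gamma_i = \lim_{k \rightarrow \infty} t_k \log|f_i(x_k)|
\]
exist in $\R$ and are linearly independent over $\Q$.
\end{corollary}

\begin{proof}
If $X$ is algebraic, then some nonzero polynomial in $f_0, \ldots, f_d$ vanishes on $X$, and Lemma~\ref{leading} shows that the $\gamma_i$ are dependent. Conversely, suppose such limits are always dependent. Embed $Y$ as a closed subvariety of $\C^n$, with $n > d$. After a translation, no coordinate vanishes identically on any of the countably many components of $X$, so $X \cap T$ is dense in $X$. Each point of $\Sigma(X \cap T)$ lies in a rational subspace of dimension $d$, so this cone has $\Hs^{d+1}$-measure zero. Therefore $X \cap T$ is algebraic, and so is its closure $X$.
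\end{proof}

\section{Projections of analytic subvarieties}

Say that a linear subspace $K$ of codimension $d$ is \emph{admissible} at $v \in \Sigma$ if there is a bounded open neighborhood $B$ of the origin in $K$ such that $v + \partial B$ is disjoint from $\Sigma$.

\begin{lemma} \label{admissible}
If $v$ is tame, then the subspaces that are admissible at $v$ form a nonempty open subset of the real Grassmannian.
\end{lemma}

\noindent Since rational points are dense in the Grassmannian, there are then rational admissible subspaces transverse to any given finite collection of subspaces.

\begin{proof}
Choose $K$ so that the component of $v$ in $\Sigma \cap (v + K)$ is compact. In a locally compact Hausdorff space, a compact component is contained in a compact open subset. Let $E$ be such a subset, and let $v + B$ be the open $\epsilon$-neighborhood of $E$ in $v + K$, where $\epsilon$ is smaller than the distance from $E$ to the rest of $\Sigma \cap (v + K)$. Then $v + \partial B$ misses $\Sigma$. If $g$ is a linear map close to the identity, then the compact set $v + g(\partial B)$ also misses $\Sigma$, so $gK$ is admissible. The same reasoning applies at every admissible subspace, which proves openness.
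\end{proof}

\begin{proposition} \label{covering}
Let $K$ be a rational subspace that is admissible at $v$. There are an open cone $\Omega \subset \R^n$ containing $v$, with $D = \pi(\Omega)$ convex, and a positive multiple $a$ of $\pi(v)$, such that the open subset
\[
X_\Omega = \{ z \in X \mid \Log z \in \Omega, \ \pi(\Log z) \in a + D \}
\]
of $X$ has the following properties.
\begin{enumerate}
\item The map $\varphi : X_\Omega \rightarrow \Log^{-1}(a + D)$ is a branched covering.
\item There is a constant $C$ such that $|\Log z| \leq C(1 + |\pi(\Log z)|)$ on $X_\Omega$.
\item If $v = 0$, then $D = \R^d$ and $X_\Omega = X$. If $v \neq 0$, then $0 \notin D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compact analytic subsets of $\C^n$ are finite. So, to prove (1), it is enough to show that $X_\Omega$ is nonempty and that the map is proper.

First suppose $v = 0$. Every ray in $K$ from the origin meets $\partial B$, so $\Sigma \cap K = \{0\}$. For small $\epsilon$, the closed cone $\{ |\pi(u)| \leq \epsilon|u| \}$ also meets $\Sigma$ only at the origin, and hence has bounded intersection with $\Log(X)$. This gives (2) on all of $X$, which implies that $\varphi$ is proper on $X$. We take $\Omega = \R^n$.

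Now suppose $v \neq 0$. If $v$ were in $K$, then the ray $\{ tv \mid t \geq 1 \}$, which lies in $\Sigma$, would meet $v + \partial B$. So $\pi(v) \neq 0$. Choose a linear form $\ell$ on $\R^d$ with $\ell(\pi(v)) = 1$, and a linear section $s$ of $\pi$ with $s(\pi(v)) = v$. Let $\Delta$ be an open ball around $\pi(v)$ in the affine space $\{ \ell = 1 \}$, so small that $s(\overline\Delta) + \partial B$ is disjoint from $\Sigma$. Set
\[
D = \R_{>0} \cdot \Delta \quad \mbox{and} \quad \Omega = \R_{>0} \cdot (s(\Delta) + B).
\]
On $\overline\Omega$ we have $|u| \leq C|\pi(u)|$ for some $C$, which proves (2).

The closed cone $\Lambda$ generated by $s(\overline\Delta) + \partial B$ meets $\Sigma$ only at the origin. Hence there is $R > 0$ such that $\ell \circ \pi < R$ on $\Lambda \cap \Log(X)$. Let $a = R\pi(v)$. Then $a + D \subset D$, and $\ell > R$ on $a + D$. Every point of $\overline\Omega \smallsetminus \Omega$ over $D$ lies in $\Lambda$, so the set $X_\Omega$ does not change if $\Omega$ is replaced by $\overline\Omega$ in its definition. Since $\Log$ is proper and $\pi$ is proper on $\overline\Omega$, the map in (1) is proper.

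Finally, if $z_k \in X$, $t_k \rightarrow 0^+$, and $t_k \Log(z_k)$ converges to a point $u \in \Omega$, then $t_k(\pi(\Log z_k) - a)$ converges to $\pi(u) \in D$. Thus $z_k \in X_\Omega$ for large $k$. Taking $u = v$ shows that $X_\Omega$ is nonempty.
\end{proof}

\begin{corollary} \label{open}
Suppose $K$ is rational of codimension $d$, and $v \neq 0$ is an isolated point of $\Sigma \cap (v + K)$. Then $\pi$ maps every neighborhood of $v$ in $\Sigma$ onto a neighborhood of $\pi(v)$ in $\R^d$.
\end{corollary}

\begin{proof}
In the construction above, $B$ and $\Delta$ may be taken arbitrarily small. Let $p \in \Delta$. For small $t > 0$, the point $p/t$ is in $a + D$. By surjectivity, there is a point $z_t \in X_\Omega$ with $t \Log(z_t) \in s(p) + B$. Passing to a convergent subsequence gives a point of $\Sigma \cap (s(p) + \overline B)$, which lies over $p$. The claim follows by multiplying these points by scalars close to one.
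\end{proof}

\section{Proof of the main theorem}

Most of the work is in showing that a tame point satisfies conditions (2) and (5). Let $v$ be tame, and choose a rational subspace $K$ that is admissible at $v$. We keep the notation of Proposition~\ref{covering}.

\subsection{Reduction to hypersurfaces} \label{reduction}

Let $q$ be the degree of the branched covering $X_\Omega \rightarrow \Log^{-1}(a + D)$. For $d < j \leq n$, and for $w$ outside the branch locus, set
\[
P_j(w,y) = \prod_{z \in X_\Omega, \ \varphi(z) = w} (y - z_j) = y^q + \sum_{i < q} f_{ij}(w) y^i.
\]
The coefficients $f_{ij}$ are holomorphic, and they have moderate growth by part (2) of Proposition~\ref{covering}. By Riemann's extension theorem, they extend to holomorphic functions of moderate growth on $\Log^{-1}(a + D)$. By continuity,
\[
P_j(\varphi(z), z_j) = 0
\]
on all of $X_\Omega$. So the projection of $X_\Omega$ to the coordinates $z_1, \ldots, z_d, z_j$ lies in a hypersurface defined by a monic polynomial with coefficients of moderate growth.

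\subsection{Limit cones of hypersurfaces}

The coefficients of $P_j$ may be infinite Laurent series. However, only finitely many of their terms affect the limit cone near $v$.

\begin{proposition} \label{hypersurface}
Suppose $v \neq 0$ and $d < j \leq n$. There are finitely many rational hyperplanes in $\R^{d+1}$ whose union contains $(\pi(u), u_j)$ for all $u \in \Sigma$ near $v$.
\end{proposition}

\begin{proof}
Choose a closed cone $D' \subset D \cup \{0\}$ containing $\pi(v)$ in its interior, and let $A > qC$, with $C$ as in Proposition~\ref{covering}. Approximate each $f_{ij}$ by a Laurent polynomial $g_i$ as in Lemma~\ref{truncation}, and set
\[
Q(z) = z_j^q + \sum_{i < q} g_i(\varphi(z)) z_j^i.
\]
Suppose $z \in X_\Omega$ and $\pi(\Log z)$ is a point of $D'$ of large norm $\rho$. Subtracting the equation $P_j(\varphi(z), z_j) = 0$ gives
\begin{equation} \label{small}
|Q(z)/z_j^q| \leq \sum_{i < q} e^{-A\rho} |z_j|^{i-q} \leq q \, e^{-A\rho + qC(1 + \rho)}.
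\end{equation}

Let $u \in \Sigma \cap \Omega$, with $\pi(u)$ in the interior of $D'$, and choose a sequence in $X$ that realizes $u$ as in the definition of $\Sigma$. This sequence eventually lies in $X_\Omega$, and $\rho \rightarrow \infty$ along it because $\pi(u) \neq 0$. By (\ref{small}), the ratio $Q(z)/z_j^q$ tends to zero. Since $z_j^q$ is a term of $Q$, Lemma~\ref{leading} shows that $\langle m, u \rangle$ cannot be minimized at a unique exponent of $Q$. Therefore $\langle m - m', u \rangle = 0$ for two distinct exponents $m$ and $m'$. There are finitely many such equations, and they involve only $\pi(u)$ and $u_j$.
\end{proof}

We now vary the projection, as in \cite{BG}.

\begin{corollary} \label{planes}
If $v$ is tame, then a neighborhood of $v$ in $\Sigma$ is contained in a finite union of rational linear subspaces of dimension $d$.
\end{corollary}

\begin{proof}
First suppose $v \neq 0$. For each $j > d$, choose one of the hyperplanes given by Proposition~\ref{hypersurface}, and let $H' \subset \R^n$ be the intersection of their preimages. If the $j$th equation involves $u_j$ for every $j$, then $H'$ has dimension $d$. Otherwise $\pi(H') \neq \R^d$. Hence, near $v$, the set $\Sigma$ is covered by finitely many rational subspaces $H'$, each satisfying $\dim H' = d$ or $H' + K \neq \R^n$. This holds for every rational admissible $K$.

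Given a finite covering of $\Sigma$ near $v$ by rational subspaces, use Lemma~\ref{admissible} to choose $K$ such that $H + K = \R^n$ for every member $H$ of dimension greater than $d$. No such $H$ is contained in any $H'$, so we may replace $H$ by the smaller subspaces $H \cap H'$. Starting from $\R^n$ and repeating this step at most $n - d$ times, we arrive at rational subspaces of dimension at most $d$. These may be enlarged to have dimension exactly $d$.

If $v = 0$, then $\Sigma \cap K = \{0\}$, so $\pi$ is proper on $\Sigma$ and every point of $\Sigma$ is tame. The claim follows from the previous case and the compactness of $L(X)$.
\end{proof}

\subsection{Polyhedral structure}

\begin{proposition} \label{polyhedral}
A tame point $v$ satisfies condition (2) of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $U$ be a small open ball around $v$, or all of $\R^n$ if $v = 0$. By Corollary~\ref{planes}, we may assume that $\Sigma \cap U$ lies in a union of distinct rational subspaces $H_1, \ldots, H_r$ of dimension $d$. Take $K$ to be a rational subspace complementary to all of them. Then each $u \in \Sigma \cap U$ is isolated in $\Sigma \cap (u + K)$. By Corollary~\ref{open}, the map
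\[
\pi : (\Sigma \cap U) \smallsetminus \{0\} \rightarrow \R^d
\]
is open.

In each $H_i$, choose a nonempty finite collection of rational linear hyperplanes whose union contains $H_i \cap H_j$ for all $j \neq i$. Call these hyperplanes walls, and call the components of their complement in $H_i$ chambers. Let $\tau \subset H_i$ be a chamber. Near any point of $\tau \cap U$, the set $\Sigma$ is contained in $H_i$, and $\pi$ maps $H_i$ isomorphically onto $\R^d$. Hence $\Sigma \cap \tau \cap U$ is open in $\tau \cap U$. It is also closed, and $\tau \cap U$ is convex. So $\tau \cap U$ is either contained in $\Sigma$ or disjoint from it.

The image under $\pi$ of the union of the walls has empty interior. By openness, the points that lie in chambers are dense in $(\Sigma \cap U) \smallsetminus \{0\}$, and hence in $\Sigma \cap U$. Therefore $\Sigma$ agrees on $U$ with the union of the closures of some chambers. These closures are rational polyhedral cones of dimension $d$.
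\end{proof}

\subsection{Extension across the boundary}

\begin{proposition} \label{extension}
A tame point $v$ satisfies condition (5) of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
We use the polynomials $P_j$ from Section~\ref{reduction}. If $v = 0$, then their coefficients are Laurent polynomials, by Lemma~\ref{truncation}. The equations $P_j(\varphi(z), z_j) = 0$ define an algebraic subset of $T$ that contains $X$ and has finite fibers over $T'$. This set has dimension at most $d$, so $X$ is a union of some of its components. Hence $X$ is algebraic.

Suppose $v \neq 0$. Choose a strictly convex rational polyhedral cone $\sigma \subset \Omega \cup \{0\}$ of dimension $n$ with $v$ in its interior. Write $a = R\pi(v)$, and choose an open neighborhood $O$ of $o_\sigma$ such that $\Log(O \cap T) \subset Rv + \operatorname{int}(\sigma)$. Then $X \cap O \subset X_\Omega$, and the functions
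\[
F_j(z) = P_j(\varphi(z), z_j)
\]
are holomorphic and of moderate growth on $O \cap T$. If $m$ is a large multiple of a lattice point in the interior of $\sigma^\vee$, then each $z^m F_j$ is bounded. Since $U_\sigma$ is normal, these products extend holomorphically to $O$.

Let $Y \subset O$ be the common zero set of the extensions. Then $Y \cap T$ has finite fibers over $T'$, so it has dimension at most $d$, and $X \cap O$ is a union of its components. By the facts recalled in Section~\ref{analytic}, each of these components is a dense open subset of a component of $Y$. The closure of $X \cap O$ in $O$ is therefore a locally finite union of components of $Y$, which is analytic.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (1) implies (2) by Proposition~\ref{polyhedral}, and (2) clearly implies (3). By Eilenberg's inequality, (3) implies (4). If (4) holds, then the Hemisphere Lemma in the Appendix gives a subspace $K$ of codimension $d$ such that $v + K$ misses $\Sigma \cap S(v,r)$. The component of $v$ in $\Sigma \cap (v + K)$ then lies inside this sphere, so $v$ is tame. Thus the first four conditions are equivalent, and they imply (5) by Proposition~\ref{extension}.

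It remains to show that (5) implies (3). We claim that, for $u \in \Sigma$ near $v$, the coordinates of $u$ span a $\Q$-vector space of dimension at most $d$. All such points lie in a countable union of subspaces of dimension $d$, so this will suffice. If $X$ is algebraic, then any $d+1$ coordinate functions satisfy a nontrivial polynomial relation on $X$, and the claim follows from Lemma~\ref{leading}.

Now suppose $v \neq 0$ and the closure $\overline X$ is analytic near $o_\sigma$. Let $u = \lim t_k \Log(z_k)$ be a point of $\Sigma$ in the interior of $\sigma$. Fix a finite set of nonzero generators of $\sigma^\vee \cap \Z^n$, and let $c$ and $c'$ be the least and greatest values of $\langle m, u \rangle$ on these generators. Then $c > 0$, so $z_k \rightarrow o_\sigma$. The local ring $(\mathcal O, \m)$ of $\overline X$ at $o_\sigma$ has dimension $d$, and hence $\dim_\C \mathcal O/\m^N = O(N^d)$.

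If the claim fails for $u$, then there are generators $m_0, \ldots, m_d$ for which the numbers $\langle m_i, u \rangle$ are linearly independent over $\Q$. Fix an integer $b > c'/c$. The space of polynomials of degree at most $N$ in $z^{m_0}, \ldots, z^{m_d}$ has dimension $\binom{N + d + 1}{d + 1}$. For large $N$, it therefore contains a nonzero element $Q$ whose germ on $\overline X$ lies in $\m^{bN}$. The ideal $\m$ is generated by the chosen characters, so
\[
\limsup_{k \rightarrow \infty} t_k \log|Q(z_k)| \leq -bNc.
\]
On the other hand, the exponents of $Q$ have distinct pairings with $u$, all at most $Nc'$. By Lemma~\ref{leading}, the same sequence converges to a number that is at least $-Nc'$. This contradicts the choice of $b$.
\end{proof}

\section{Appendix: Sets that meet every great sphere}

The constant in Theorem~\ref{main} comes from two classical results of geometric measure theory. The spherical Crofton formula \cite[3.2.48]{Federer} says that, for a $d$-rectifiable Borel subset $E$ of the unit sphere with $\Hs^d(E) < \infty$,
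\[
\int \#(E \cap K) \, dK = \frac{2}{s_d} \Hs^d(E),
\]
where $dK$ is the invariant probability measure on linear subspaces of codimension $d$. The Besicovitch--Federer theorem \cite[Theorem~18.1]{Mattila} says that a purely $d$-unrectifiable Borel subset of a Euclidean space, of finite $\Hs^d$-measure, has orthogonal projection of measure zero on almost every $d$-plane. Equivalently, it misses almost every affine subspace of codimension $d$. We record the following standard consequence, in a form that requires no regularity of the set.

\begin{HL}
Let $E$ be a compact subset of the unit sphere in $\R^n$, with $\Hs^d(E) < s_d/2$. Then some linear subspace of codimension $d$ is disjoint from $E$.
\end{HL}

\begin{proof}
Since $E$ has finite measure, it is the disjoint union of a rectifiable Borel set $E_1$ and a purely unrectifiable Borel set $E_2$. By the Crofton formula, the average number of points in $E_1 \cap K$ is less than one. Hence the subspaces $K$ that miss $E_1$ form a set of positive measure.

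Cover the sphere by finitely many closed caps, each contained in an open hemisphere. Central projection maps each cap into an affine hyperplane $A$ by a bi-Lipschitz map. So the image of the part of $E_2$ in this cap is purely unrectifiable and has finite measure. The map $K \mapsto K \cap A$ is a diffeomorphism from an open subset of full measure in the Grassmannian onto the space of affine subspaces of codimension $d$ in $A$. By the Besicovitch--Federer theorem, almost every $K$ misses $E_2$. Therefore some $K$ misses both $E_1$ and $E_2$.
\end{proof}

\end{document}
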